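# Gas-Kinetic Derivation of Multi-Lane Traffic Equations up to Jam Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottlenecks produce dense traffic and fronts that run upstream, and these are the conditions under which gas-kinetic derivations of traffic equations are least secure. We formulate a Boltzmann-like multi-lane equation for vehicles of finite length, with acceleration, braking, overtaking, lane changing and ramps. For a small ratio $\varepsilon$ of vehicle length to road length, we prove that its solutions exist for all times and stay below jam density. They follow an explicit macroscopic multi-lane model with an $L^1$ error $O(\sqrt\varepsilon)$, also after shocks have formed. No closure hypothesis and no smallness of the density is needed. For smooth traffic, a reduced model with diffusion and momentum exchange between lanes has an error $O(\varepsilon^2)$. Jam fronts of any strength are found exactly.

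## I. Introduction

Macroscopic models that resolve the individual lanes of a freeway are needed wherever the lanes are out of balance, above all at ramps and lane closures. A derivation intended for these situations should

- hold at all densities up to the bumper-to-bumper density,
- remain valid when jam fronts form and move upstream,
- determine all coefficients without assuming a velocity distribution,
- provide a bound on its error.

Helbing and Greiner [1] obtained density and velocity equations for each lane from a Boltzmann-like equation and reduced them to coupled Burgers equations. They factorize the overtaking integrals, take the velocity distributions to be Gaussian, and discard time averages of material derivatives. None of these steps has an error estimate. Moreover, their vehicles are point-like on the kinetic level, and a local kinetic equation with non-negative velocities cannot carry information upstream [2]. The tailbacks simulated in [1] therefore do not follow from the underlying kinetic equation.

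Klar and Wegener [3] and Shvetsov and Helbing [4] included space requirements in multi-lane kinetic theory, again with closure assumptions. Borsche, Klar and Zanella [5] formally derived multi-lane density equations in three lane-changing regimes. Closest to our treatment of vehicle length are the single-lane models of Borsche and Klar [6] (see also [7]), which allow upstream waves and respect the jam density. There, the local interactions are replaced by relaxation to a prescribed equilibrium, and the limit is studied through stability conditions, formal expansions and simulation. Choi and Yun [8] proved a hydrodynamic limit for a single-lane model with strong velocity alignment, valid while the limiting pressureless flow is regular. We know of no published convergence proof for a gas-kinetic model of congested multi-lane traffic.

We will therefore give the vehicles of [1] a finite length and use the acceleration law of Prigogine and Herman [9] (Sec. II). For this model all four requirements can be met (Sec. III). The key observation is that, in terms of the density per unit of *free* road, the Prigogine–Herman operator is an $L^1$ contraction on a set containing the equilibria of all densities. An explicit barrier keeps the multi-lane solution in this set. We can then adapt the methods of Kruzhkov and Kuznetsov [10] and of monotone kinetic approximations [11]. Section IV derives the counterpart of the reduced model of [1], with an error bound, and Sec. V lists open questions.

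Two related lines of work should be mentioned. Holden and Risebro [12] analyzed macroscopic systems of the type obtained here. On the microscopic side, Amir, Bahadoran, Busani and Saada [13] proved hydrodynamic limits for multi-lane exclusion processes, whose particles carry no velocity variable.

## II. Boltzmann-like multi-lane theory for vehicles of finite length

Consider a ring road with lanes $i=1,\dots,N$. Places $r$ are measured in road lengths, velocities $v$ in units of the maximum velocity, and densities in units of the jam density. The vehicle length is then $\varepsilon$.

To cover discrete and continuous velocities together, fix a probability measure $\mu$ on $[0,1]$ with $0<\mu(\{0\})<1$. Write
$$\langle \xi\rangle=\int \xi(v)\,\mu(dv),\qquad \|\xi\|=\int\langle|\xi|\rangle\,dr .$$
The *phase-space density* $f_i(r,v,t)$ defines the density $\rho_i=\langle f_i\rangle$, the flow $q_i=\langle vf_i\rangle$ and the *free fraction* $\gamma_i=1-\rho_i$ of lane $i$. As in [14], we also count vehicles per unit of free road:
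$$n_i=f_i/\gamma_i,\qquad \sigma_i=\langle n_i\rangle,\qquad j_i=\langle vn_i\rangle,\qquad\text{so that}\quad \gamma_i=\frac1{1+\sigma_i}.$$
The lane index is dropped where only one lane is involved.

At rate $1/(\varepsilon\tau_i)$, a vehicle adopts a desired velocity drawn from a distribution $P_i(v)$ with $\langle P_i\rangle=1$. The $\tau_i$ are positive constants, and the $P_i$ are bounded above and below by positive constants. We put
$$\Pi_i=P_i/\tau_i,\qquad \alpha_i=\Pi_i(0)\,\mu(\{0\})>0 .$$
The rate $\alpha_i$ of spontaneous stops may be arbitrarily small. Without such stops, the density need not determine the congested equilibrium [15]. A vehicle that reaches a slower one and cannot overtake assumes its velocity. These two processes give the Prigogine–Herman operator
$$J_i(n)=\sigma\Pi_i-n/\tau_i+(j-\sigma v)\,n,\qquad \langle J_i(n)\rangle=0 . \tag{1}$$

Vehicles keep their order within a lane. If the space they occupy is deleted, they become points moving along a free-space coordinate $y$. Our modeling hypothesis is that vehicular chaos holds in this coordinate, defined through the mean fields by $dy=\gamma\,dr+q\,dt$. An isolated lane then obeys $\partial_tn+v\partial_yn=J(n)/\varepsilon$. Returning to $r$ and adding an exchange term $s_i$, we obtain the *gas-kinetic equation*
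$$\partial_tf_i+\partial_r(c_if_i)=\frac{\gamma_i}{\varepsilon}J_i(n_i)+s_i,\qquad c_i=\frac{v-q_i}{\gamma_i}=(1+\sigma_i)v-j_i . \tag{2}$$
Here $c_i$ is the effective velocity known from the hard-rod gas [16]. It is negative for $v<q_i$, while $\langle c_if_i\rangle=q_i$.

The exchange processes are those of [1]. Let
$$H_i(v)=\langle (v-w)_+f_i(w)\rangle_w,\qquad G_i(v)=\langle (w-v)_+f_i(w)\rangle_w .$$
A vehicle meets slower ones at rate $H_i/(\varepsilon\gamma_i)$. With probability $\varepsilon\gamma_i\gamma_{i'}b_{ii'}$ it overtakes on lane $i'=i\pm1$ instead of braking. This adds $\gamma_{i'}b_{ii'}H_if_i$ to lane $i'$ and removes $\gamma_{i'}b_{ii'}G_if_i$ from the braking gain on lane $i$. Spontaneous lane changes occur at rate $\gamma_{i'}a_{ii'}$. Vehicles enter at rate $\gamma_ie_i^+$ and leave at rate $e_i^-f_i$. Altogether,
$$
\begin{aligned}
s_i&=\gamma_ig_i-l_if_i,\qquad S_i=\langle s_i\rangle,\\
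g_i&=e_i^++\sum_{i'=i\pm1}(a_{i'i}+b_{i'i}H_{i'})f_{i'},\\
l_i&=e_i^-+\sum_{i'=i\pm1}\gamma_{i'}(a_{ii'}+b_{ii'}G_i).
\end{aligned}\tag{3}
$$
The $a_{ii'}$ and $b_{ii'}$ are arbitrary non-negative smooth functions of $(r,t,\rho_1,\dots,\rho_N)$. The $e_i^\pm(r,v,t)$ are non-negative and smooth in $(r,t)$. All are bounded together with these derivatives. Throughout, smoothness in $(r,t)$ is meant uniformly in $v$, and only measurability in $v$ is required.

Besides the vehicle length, the model differs from [1] in two respects. First, Ref. [1] follows Paveri-Fontana [17], where each driver relaxes continuously to an individual desired velocity, and it lets $\tau_i$ depend on density. Our law has the same mean acceleration $(\langle vP_i\rangle-q_i/\rho_i)/(\varepsilon\tau_i)$, but with constant $\tau_i$. Second, lane changes are rare compared with braking maneuvers. This is the regime in which lanes can be out of balance over macroscopic distances.

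## III. Derivation of macroscopic traffic equations

In terms of $n_i$, Eq. (2) reads
$$(\partial_t+c_i\partial_r)n_i=\frac1\varepsilon J_i(n_i)+R_i, \tag{4}$$
$$R_i=\frac{s_i+S_in_i}{\gamma_i}=g_i+\big(\langle g_i\rangle-l_i-\langle l_in_i\rangle\big)n_i . \tag{5}$$
Here we have used the vehicle balance $\partial_t\rho_i+\partial_rq_i=S_i$, which for every $v$ can be written as
$$\partial_t\gamma_i+\partial_r(\gamma_ic_i)=-S_i . \tag{6}$$

### A. Local Equilibria

For $\lambda\ge0$ define
$$\chi(v)=\frac1{1+\lambda v},\qquad m_p=\langle\Pi\chi^p\rangle\in[\alpha,1/\tau],\qquad M=\lambda\Pi\chi . \tag{7}$$
The function $M$ has $\sigma=\lambda m_1$ and $j=m_0-m_1$. Hence $1/\tau-j+\sigma v=m_1/\chi$ and $J(M)=0$. These are the equilibria of [9].

Since $\partial_\lambda M=\Pi\chi^2>0$ and $d\sigma/d\lambda=m_2\ge\alpha$, each $\rho\in[0,1)$ determines one $\lambda$. The corresponding $M[\rho]$ is smooth and strictly increasing in $\rho$ for every $v$. The *fundamental diagram* $Q(\rho)=\gamma j$ is given by
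$$\rho=\frac{\lambda m_1}{1+\lambda m_1},\qquad Q=\frac{m_0-m_1}{1+\lambda m_1}. \tag{8}$$

Primes on $M$ and $j$ denote derivatives with respect to $\sigma$. Then $M'=\Pi\chi^2/m_2$ is a probability density with mean $j'$. Differentiating once more gives
$$\gamma^3Q''(\rho)=j''=-\frac{2}{m_2}\big\langle (v-j')\,v\chi\,M'\big\rangle<0, \tag{9}$$
because the average is the covariance of the increasing functions $v$ and $v\chi$. Thus $Q$ is strictly concave and vanishes at $\rho=0$ and for $\rho\to1$. It has both a free and a congested branch.

Let $\mathcal A=\{n:\ n\ge0,\ vn\le\Pi\}$. This convex set contains every $M[\rho]$. We use $\operatorname{sgn}0=0$.

**Lemma.** For $n,\tilde n\in\mathcal A$ and bounded $d$,
$$\langle \operatorname{sgn}(d)\,J'(n)d\rangle\le0,\qquad \big\langle\operatorname{sgn}(n-\tilde n)[J(n)-J(\tilde n)]\big\rangle\le0 . \tag{10}$$
If $M$ is the equilibrium with the same density as $n$, then
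$$\langle\operatorname{sgn}(n-M)J(n)\rangle\le-\tfrac12\alpha\,\langle|n-M|\rangle . \tag{11}$$

*Proof.* The derivative of (1) has the form of a master equation,
$$J'(n)d=\langle W_n(v,w)d(w)\rangle_w-\langle W_n(w,v)\rangle_w\,d(v),$$
with rates $W_n(v,w)=\Pi(v)+(w-v)n(v)$. These are non-negative for $n\in\mathcal A$. If $W_n(v,w)\ge W_0(v)\ge0$, we split off $W_0$ and apply the triangle inequality to the rest. This gives
$$\langle \operatorname{sgn}(d)J'(n)d\rangle\le\langle W_0\rangle\big(|\langle d\rangle|-\langle|d|\rangle\big).$$
As $J$ is quadratic, $J(n)-J(\tilde n)=J'\big(\tfrac12(n+\tilde n)\big)(n-\tilde n)$. The choice $W_0=0$ proves (10).

For (11), note that $W_M(v,w)=\Pi(v)\chi(v)(1+\lambda w)$. The rates at $\tfrac12(n+M)$ are therefore at least $W_0=\Pi\chi/2$. Finally, $\langle W_0\rangle\ge\alpha/2$ and $\langle n-M\rangle=0$. ∎

### B. Bounds for the Gas-Kinetic Solution

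We admit smooth initial conditions, which may depend on $\varepsilon$, with
$$0\le n_i(r,v,0)\le\frac{\Pi_i(v)}{v+z_0},\qquad \|\partial_rn_i(0)\|\le B, \tag{12}$$
for fixed $z_0\in(0,1]$ and $B$. Every local equilibrium with a smooth profile below jam density is of this kind, but local equilibrium is not required. From now on, $C$ denotes constants independent of $\varepsilon$. They may depend on the coefficients, the bounds on the data, and a time horizon $T$.

**Theorem 1.** There are $\varepsilon_0,A>0$, depending only on the coefficients, such that for $\varepsilon\le\varepsilon_0$ the problem (2), (12) has a unique smooth solution for all $t\ge0$. It satisfies $n_i\in\mathcal A_i$ and $\sigma_i\le2e^{At}/(\tau_iz_0)$, so that $\rho_i<1$. For $t\le T$,
$$\|\partial_rn_i\|+\|\partial_t\rho_i\|\le C, \tag{13}$$
$$\|n_i-M_i[\rho_i]\|\le C\big(\varepsilon+e^{-\alpha_it/(2\varepsilon)}\big). \tag{14}$$

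*Proof.* Extend the coefficients smoothly to negative densities. System (4) is diagonal, so the usual iteration along the characteristics $dr/dt=c_i$ applies, with supremum norms over $r$ and $v$. It gives a unique local smooth solution, which can be continued while $n$ is non-negative and $n$ and $\partial_rn$ are bounded.

*Positivity.* The right-hand side of (4) is $\sigma_i\Pi_i/\varepsilon+g_i$ plus a bounded multiple of $n_i$. The first two terms are Lipschitz in $n$ and non-negative for $n\ge0$. Integration along characteristics gives $\sup n_-(t)\le\text{const}\int_0^t\sup n_-\,dt'$ for the negative part. Hence $n\ge0$.

*Barrier.* By (3) and (5), and since $f_i\le n_i$, $\langle f_i\rangle\le1$ and $H_i\le1$,
$$R_i(v)\le K\big(1+\max_{i'}n_{i'}(v)\big), \tag{15}$$
where $K$ depends only on the coefficients. We compare $n_i$ with
$$\hat n_i=\frac{\Pi_i(v)}{v+\zeta(v,t)},\qquad
\zeta=z_0e^{-At}\times\begin{cases}1,&v=0,\\ 1-\varepsilon\kappa,&v>0,\end{cases}$$
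where $\varepsilon\kappa\le\frac12$. The two-sided bounds on the $\Pi_i$ give $K(1+\max_{i'}\hat n_{i'})\le K_1\hat n_i$, with $K_1$ depending only on the coefficients. From $\Pi-v\hat n=\zeta\hat n$ we find
$$J(\hat n)=\hat n(v)\,\big\langle[\zeta(v)-\zeta(w)]\,\hat n(w)\big\rangle_w .$$
This equals $-\varepsilon\kappa\alpha\hat n$ for $v>0$, and it is at most $2\varepsilon\kappa\hat n/\tau$ for $v=0$. Moreover, $\partial_t\hat n\ge0$ for all $v$, and $\partial_t\hat n=A\hat n$ for $v=0$. Choose
$$\kappa=\frac{K_1}{\min_i\alpha_i},\qquad A=K_1+\frac{2\kappa}{\min_i\tau_i},\qquad\varepsilon_0=\frac1{2\kappa}.$$
Then
$$\partial_t\hat n_i\ge J_i(\hat n_i)/\varepsilon+K\big(1+\max_{i'}\hat n_{i'}\big). \tag{16}$$

For $d=n-\hat n$ we have the identity
$$J(n)-J(\hat n)=-(1/\tau-j+\sigma v)\,d+\langle W_{\hat n}(v,w)d(w)\rangle_w,$$
where $\sigma,j$ belong to $n$, and $W_{\hat n}\ge0$. By (15) and (16), $(\partial_t+c_i\partial_r)d_i$ is at most a bounded multiple of $d_i$ plus a constant times $\sup d_+$. Since $d\le0$ initially, Gronwall's inequality gives $n_i\le\hat n_i$. This proves $n_i\in\mathcal A_i$ and the bound on $\sigma_i$.

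*Gradients.* The derivative $u=\partial_rn$ obeys
$$\partial_tu+\partial_r(cu)=J'(n)u/\varepsilon+\partial_rR . \tag{17}$$
By (6), the left-hand side equals $\gamma(\partial_t+c\partial_r)(u/\gamma)-Su/\gamma$. No term quadratic in $u$ remains, as is typical of linearly degenerate systems [18,6]. Therefore $\sup|u|$ is finite on bounded time intervals, and the solution is global.

Now multiply (17) by $\operatorname{sgn}u$ and integrate over $r$ and $v$. The term of order $1/\varepsilon$ is non-positive by (10). Since $n$ is bounded, (3) and (5) give $\|\partial_rR_i\|\le C(1+\sum_{i'}\|u_{i'}\|)$. Gronwall's inequality and the vehicle balance yield (13).

*Relaxation.* The deviation $d=n-M[\rho]$ satisfies
$$\partial_td=J(n)/\varepsilon+(R-cu)-M'\langle R-cu\rangle .$$
By (11) and (13), $\frac{d}{dt}\|d\|\le-\frac{\alpha}{2\varepsilon}\|d\|+C$. This gives (14). ∎

### C. Fluid-Dynamic Multi-Lane Equations

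Inserting the equilibria into the vehicle balance leads to the *macroscopic equations*
$$\partial_t\bar\rho_i+\partial_rQ_i(\bar\rho_i)=\bar S_i(r,t,\bar\rho), \tag{18}$$
where
$$
\begin{aligned}
\bar S_i&=\sum_{i'=i\pm1}(\Phi_{i'i}-\Phi_{ii'})+\gamma_i\langle e_i^+-e_i^-M_i\rangle,\\
\Phi_{ii'}&=\gamma_{i'}(a_{ii'}\rho_i+b_{ii'}I_i),\qquad I_i=\tfrac12\gamma_i^2\big\langle|v-w|M_i(v)M_i(w)\big\rangle_{v,w}.
\end{aligned}\tag{19}
$$
The exact integral $I_i$ takes the place of the Gaussian interaction rate of [1].

Solutions of (18) develop shocks, so we need the notion of an *entropy solution*. By this we mean a weak solution that is continuous in $t$ with values in $L^1$ and, on bounded time intervals, has bounded variation in $r$ and values in a compact subset of $[0,1)^N$. It must also satisfy
$$\partial_t|\bar\rho_i-k|+\partial_r\Psi_i(\bar\rho_i,k)\le\operatorname{sgn}(\bar\rho_i-k)\,\bar S_i \tag{20}$$
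in distributions for almost all $k\in(-1,1)$. Here $\Psi(x,k)=\operatorname{sgn}(x-k)[Q(x)-Q(k)]$, and $Q$ is extended smoothly to negative arguments. By (18), such a solution is Lipschitz in $t$ with values in $L^1$.

**Theorem 2.** For non-negative initial densities of bounded variation with supremum below 1, Eq. (18) has exactly one entropy solution. For every kinetic solution of Theorem 1 and all $t\le T$,
$$\sum_i\|\rho_i(t)-\bar\rho_i(t)\|\le C\Big(\sqrt\varepsilon+\sum_i\|\rho_i(0)-\bar\rho_i(0)\|\Big). \tag{21}$$

*Proof.* We first derive an approximate version of (20) from the kinetic equation. Fix $k_*<1$ and $k\in[0,k_*]$. Equations (4)–(6) give
$$\partial_t\big(\gamma|n-M[k]|\big)+\partial_r\big((v-q)|n-M[k]|\big)=\operatorname{sgn}(n-M[k])\Big(\frac\gamma\varepsilon J(n)+s+SM[k]\Big).$$
Multiply by $1-k$ and average over $v$. The term with $J$ is non-positive by (10), since $J(M[k])=0$.

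Suppose for a moment that $n=M[\rho]$. Then $\operatorname{sgn}(n-M[k])=\operatorname{sgn}(\rho-k)$ for all $v$. Using $\sigma=\rho/(1-\rho)$ and $j=Q/(1-\rho)$, we find
$$
\begin{aligned}
(1-k)\gamma\langle|M[\rho]-M[k]|\rangle&=|\rho-k|,\\
(1-k)\langle(v-Q(\rho))|M[\rho]-M[k]|\rangle&=\Psi(\rho,k).
\end{aligned}
$$
In addition, $(1-k)\langle s+SM[k]\rangle=S$ holds for any $n$.

For the actual solution put $\Delta=\sum_i\langle|n_i-M_i[\rho_i]|\rangle$. We obtain
$$\partial_t\big(|\rho-k|+X_k\big)+\partial_r\big(\Psi(\rho,k)+Y_k\big)\le\operatorname{sgn}(\rho-k)\,\bar S(r,t,\rho)+Z_k, \tag{22}$$
where $|X_k|+|Y_k|\le C\Delta$ and
$$Z_k=(1-k)\big\langle[\operatorname{sgn}(n-M[k])-\operatorname{sgn}(\rho-k)](s+SM[k])\big\rangle+\operatorname{sgn}(\rho-k)(S-\bar S).$$

The remainder $Z_k$ need not be small for a given $k$, but it is small on average. At fixed $v$, the two signs differ only if $M[k]$ lies between $n$ and $M[\rho]$. Since $\partial_kM[k]$ has a positive lower bound on $[0,k_*]$, these $k$ form a set of measure at most $C|n-M[\rho]|$. Also $|S-\bar S|\le C\Delta$. Together with (14), this gives
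$$\int_0^{k_*}|Z_k|\,dk\le C\Delta,\qquad\int_0^T\!\!\int\Delta\,dr\,dt\le C\varepsilon . \tag{23}$$

*Existence.* Take local equilibria with mollified initial densities as kinetic data. By (13) and the theorems of Helly and Arzelà–Ascoli, a subsequence of the densities converges in $C([0,T];L^1)$ for every $T$ as $\varepsilon\to0$. By (23), the limit solves (18) weakly. Test (22) with a non-negative smooth function of $(r,t,k)$. The remainders vanish by (23), and the signs converge almost everywhere along a further subsequence. This gives (20) for almost all $k>0$. For $k<0$, (20) is the equation itself.

*Error bound.* Let $\bar\rho$ be any entropy solution. Choose $\rho_*<1$ above all $\rho_i$ and $\bar\rho_i$ on $[0,T+1]$, and set $k_*=(1+\rho_*)/2$ and $\delta=\sqrt\varepsilon$. We may assume $\delta\le k_*-\rho_*$, since otherwise (21) holds with a larger $C$. With a smooth probability density $\omega$ supported in $(0,1)$, let
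$$\varphi=\delta^{-2}\,\omega\Big(\frac{r'-r}\delta\Big)\,\omega\Big(\frac{t'-t}\delta\Big).$$

Write $\rho=\rho_i(r,t)$ and $\bar\rho=\bar\rho_i(r',t')$. To exploit (23), we introduce a shift $\eta\in(0,\delta)$. Use (22) with $k=\bar\rho+\eta$, and use (20) in the variables $(r',t')$ with $k=\rho-\eta$. Test both with $\varphi$, integrate over $r,r',t'$ and $t\in[\delta,t_1]$, add, and average over $\eta$. With $E(t)=\sum_i\|\rho_i(t)-\bar\rho_i(t)\|$, the contributions are as follows.

1. The terms $|\rho-\bar\rho-\eta|(\partial_t+\partial_{t'})\varphi$ vanish.

2. The flux terms combine to $\Theta(\bar\rho)\,\partial_{r'}\varphi$, where
$$\Theta(x)=\operatorname{sgn}(x+\eta-\rho)\big\{[Q(\rho)-Q(\rho-\eta)]-[Q(x+\eta)-Q(x)]\big\}.$$
The braces vanish where the sign changes, so $\Theta$ has Lipschitz constant at most $\eta\sup|Q''|$. Integration by parts in $r'$ and the variation bound on $\bar\rho$ give at most $C\delta$.

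3. The two sources carry opposite signs. As $\bar S$ is Lipschitz, they contribute at most $C\int_\delta^{t_1}E\,dt+C\delta$.

4. The interior terms with $X_k$ and $Y_k$ are at most $C\varepsilon/\delta$, because $\iint(|\partial_t\varphi|+|\partial_r\varphi|)\,dr'dt'\le C/\delta$.

5. By (23), the $\eta$-average of $|Z_{\bar\rho+\eta}|$ is at most $C\Delta/\delta$. This also contributes at most $C\varepsilon/\delta$.

6. The boundary terms at $t=\delta$ and $t=t_1$ equal $\|\rho_i(t)-\bar\rho_i(t)\|+O(\delta)$. Here (14) gives $\int\Delta\,dr\le C\varepsilon$ for $t\ge\delta$.

Summing over the lanes, we arrive at
$$E(t_1)\le E(\delta)+C\int_\delta^{t_1}E\,dt+C(\delta+\varepsilon/\delta).$$
Both densities are Lipschitz in time, so $E(t)\le E(0)+C\delta$ for $t\le\delta$. Gronwall's inequality proves (21).

Two entropy solutions with equal data are thus limits of the same kinetic solutions, which proves uniqueness. ∎

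By (14), the bound (21) extends to the whole velocity distribution once $t\ge\sqrt\varepsilon$. Furthermore, $\langle vJ(M)\rangle=0$ gives the equilibrium velocity
$$V_i=\langle vP_i\rangle-\tau_i\,\theta_i\,\frac{\rho_i}{1-\rho_i},$$
where $\theta_i$ is the velocity variance of $M_i$. This is the relation of [1] with a finite-size factor. The variance, which had to be supplied separately there, is now fixed by (7).

## IV. Derivation of a reduced multi-lane model and of jam fronts

Where traffic is smooth, the terms of order $\varepsilon$ can be identified. We use a Chapman–Enskog expansion, which was applied formally to the single-lane Prigogine–Herman equation in [19].

Write (4) as $\mathcal E(n)=J(n)/\varepsilon$, with $\mathcal E(n)=(\partial_t+c\,\partial_r)n-R$. For any smooth $n$,
$$\langle\mathcal E(n)\rangle=\gamma^{-2}(\partial_t\rho+\partial_rq-S). \tag{24}$$
Let $\mathcal P\xi=\xi-\langle\xi\rangle M'$. The linearized operator $L=J'(M)$ is
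$$Ld=\Pi\chi\,\langle d/\chi\rangle-m_1d/\chi .$$
On functions of zero average, substitution shows that
$$L^{-1}\xi=\frac{\chi}{m_1}\Big(\frac{\langle\chi\xi\rangle}{m_2}\Pi\chi-\xi\Big),\qquad\langle vL^{-1}\xi\rangle=-\frac{\langle v\chi\xi\rangle}{m_2}. \tag{25}$$

The time derivative drops out of $\mathcal P\mathcal E(M)$, so the first correction to equilibrium is
$$h=L^{-1}\mathcal P\mathcal E(M)=L^{-1}\big[\gamma^{-3}(v-j')M'\,\partial_r\rho-\mathcal PR\big]. \tag{26}$$
Here and in (27), $R$ and $s$ are evaluated with all lanes in equilibrium. By (9) and (25), the flow belonging to $M+\varepsilon h$ is $Q+\varepsilon U-\varepsilon D\,\partial_r\rho$, where
$$D_i=-\tfrac12(1-\rho_i)\,Q_i''(\rho_i),\qquad
U_i=\frac1{m_2}\Big\langle v\chi\Big[s_i-\bar S_i\frac{\partial(\gamma_iM_i)}{\partial\rho_i}\Big]\Big\rangle . \tag{27}$$
The source becomes $\bar S_i+\varepsilon S_i^{(1)}+O(\varepsilon^2)$, with
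$$
\begin{aligned}
S_i^{(1)}&=\sum_{i'=i\pm1}\big(\gamma_ib_{i'i}I^{(1)}_{i'}-\gamma_{i'}b_{ii'}I^{(1)}_i\big)-\gamma_i\langle e_i^-h_i\rangle,\\
I_i^{(1)}&=\gamma_i^2\big\langle|v-w|M_i(v)h_i(w)\big\rangle_{v,w}.
\end{aligned}
$$
This results in the *reduced multi-lane model*
$$\partial_t\tilde\rho_i+\partial_r\big[Q_i(\tilde\rho_i)+\varepsilon U_i\big]=\varepsilon\,\partial_r\big[D_i(\tilde\rho_i)\,\partial_r\tilde\rho_i\big]+\bar S_i+\varepsilon S_i^{(1)} . \tag{28}$$

**Theorem 3.** Let $\tilde\rho$ be smooth on $0\le t\le T$. Assume that, uniformly in $\varepsilon$, it is bounded in $C^3$, takes values in a compact subset of $(0,1)^N$, and satisfies (28) up to a residual of norm $O(\varepsilon^2)$. Then, for small $\varepsilon$, the kinetic solution with initial value $M[\tilde\rho]+\varepsilon h$ obeys
$$\sum_i\|\rho_i(t)-\tilde\rho_i(t)\|\le C\varepsilon^2\qquad(t\le T). \tag{29}$$

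*Proof.* By (26),
$$\mathcal P\big[\mathcal E(M+\varepsilon h)-J(M+\varepsilon h)/\varepsilon\big]=\varepsilon\Gamma .$$
The function $\Gamma$ has zero average. It contains derivatives of $\tilde\rho$ up to second order and is bounded in $C^1$. By (24) and (28), $\langle\mathcal E(M+\varepsilon h)\rangle$ has norm $O(\varepsilon^2)$. Therefore
$$\tilde n=M+\varepsilon h+\varepsilon^2L^{-1}\Gamma$$
has density $\tilde\rho$ and satisfies $\|\mathcal E(\tilde n)-J(\tilde n)/\varepsilon\|\le C\varepsilon^2$. Both $M$ and $\Pi-vM=\Pi\chi$ have positive lower bounds. Hence, for small $\varepsilon$, $\tilde n\in\mathcal A$ and the initial value satisfies (12).

For $d=n-\tilde n$, Eqs. (4) and (6) give
$$
\begin{aligned}
\partial_t(\gamma|d|)+\partial_r(\gamma c|d|)=\gamma\operatorname{sgn}(d)\Big\{&\frac{J(n)-J(\tilde n)}\varepsilon+R(n)-R(\tilde n)-(c-\tilde c)\,\partial_r\tilde n\\
&-\big[\mathcal E(\tilde n)-J(\tilde n)/\varepsilon\big]\Big\}-S|d| .
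\end{aligned}
$$
After integration over $r$ and $v$, the first term is non-positive by (10). The others are at most $C\sum_i\|d_i\|+C\varepsilon^2$. Since $\gamma$ has a positive lower bound and $\|d(0)\|\le C\varepsilon^2$, Gronwall's inequality gives (29). ∎

The hypotheses can be met on any closed time interval on which (18) has a smooth solution $\bar\rho$ with values in $(0,1)^N$. One takes $\tilde\rho=\bar\rho+\varepsilon\rho^{(1)}$, where $\rho^{(1)}$ solves the linearization of (18), forced by the terms of order $\varepsilon$ in (28). This is a linear diagonal hyperbolic system with smooth coefficients.

Equation (28) has the structure of the coupled Burgers equations of [1], with three differences.

- Diffusion acts within each lane and is determined by the curvature of the fundamental diagram. It is positive by (9). At $\rho=0$ it equals $\tau\theta$, as in [1].
- The velocities brought in by lane changers and ramp traffic enter through $U_i$. This accounts for the fact that overtaking vehicles are faster than the average of their lane, which the factorization in [1] neglects.
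- The diffusion need not diverge to protect the jam density. In fact $D\to0$ for $\rho\to1$, since the average in (9) is at most $\lambda^{-2}\langle\Pi\chi\mathbf 1_{v>0}\rangle/m_2=o(\lambda^{-2})$, while $\gamma^{-1}\le1+\lambda/\tau$.

We now turn to bottlenecks. The lane-changing rates used in [1] correspond to $a_{ii'}=\beta_{ii'}\rho_i$ and $b_{ii'}=0$. A closure of lane 1 is represented there by raising $\beta_{12}$ and setting $\beta_{21}=0$ on a stretch of road for a limited time. With smooth switching, this is covered by Theorems 1 and 2 for any traffic volume, above or below capacity.

The fronts that bound a jam can be found exactly for an infinite lane without exchange. Given $\rho_-<\rho_+$, let $d=M[\rho_+]-M[\rho_-]$ and $w_*=\langle vd\rangle/\langle d\rangle$. We try a mixture of the two equilibria, as in Mott-Smith's approximation and in solvable two-velocity models [20]:
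$$n=M[\rho_-]+\vartheta(r-c_*t)\,d,\qquad c_*=\frac{Q(\rho_+)-Q(\rho_-)}{\rho_+-\rho_-}.$$
Since $J(n)$ is quadratic in $\vartheta$ and vanishes for $\vartheta=0$ and $\vartheta=1$,
$$J(n)=\vartheta(1-\vartheta)\langle d\rangle(v-w_*)\,d .$$
Along the mixture, $w_*(1+\sigma)-j$ is constant. It equals the slope of $q=\gamma j$ as a function of $\rho$, which is $c_*$. Hence $c-c_*=(1+\sigma)(v-w_*)$.

The factor $(v-w_*)d$ therefore cancels from (4), leaving $\varepsilon(1+\sigma)\vartheta'=\vartheta(1-\vartheta)\langle d\rangle$. In terms of the density,
$$\varepsilon\,\frac{\partial\rho}{\partial r}=\frac{(1-\rho)(\rho-\rho_-)(\rho_+-\rho)}{(1-\rho_-)(1-\rho_+)} . \tag{30}$$
This gives an exact monotone front for every pair $0\le\rho_-<\rho_+<1$. Its shape does not depend on $P$ or $\tau$. It runs upstream whenever $Q(\rho_+)<Q(\rho_-)$, so tailbacks are solutions of the gas-kinetic equation itself.

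As an example, take the desired velocities $0$ and $1$ with probabilities $p_0$ and $1-p_0$. Then $J(M)=0$ shows that $Q$ is the smaller root of
$$(Q-\rho)\Big(Q-\frac{1-\rho}\tau\Big)=p_0\,\frac{\rho(1-\rho)}\tau .$$
For $p_0\to0$ it tends to the familiar triangular diagram $\min\{\rho,(1-\rho)/\tau\}$.

## V. Summary and Outlook

We have derived macroscopic multi-lane equations from a Boltzmann-like model for vehicles of finite length. The closure and averaging assumptions of earlier derivations are replaced by the estimate (21). It holds on every bounded time interval, at all densities below jam density, and in the presence of ramps, bottlenecks and shocks. The congested branch, the density bound and upstream fronts all follow from the kinetic equation. For smooth traffic, the reduced model (28) is accurate to second order, and its coefficients are explicit.

These results concern the model of Sec. II, not the unmodified Paveri-Fontana-type equation of [1]. No calibration to traffic data has been attempted. The following questions remain open here:

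1. Under which conditions does (21) survive if drivers keep individual desired velocities? The rates $W_n$ are then no longer non-negative.
2. What is the limit in dense traffic when lane changes are as frequent as braking maneuvers?
3. Which density-dependent relaxation times and place-dependent speed limits can be admitted, and when do they produce stop-and-go waves?
4. Can the strict concavity of $Q_i$ be used to improve the rate $\sqrt\varepsilon$?

## References

[1] D. Helbing and A. Greiner, Phys. Rev. E **55**, 5498 (1997); arXiv:cond-mat/9806126.

[2] A. Klar and R. Wegener, J. Stat. Phys. **87**, 91 (1997).

[3] A. Klar and R. Wegener, SIAM J. Appl. Math. **59**, 983 (1999).

[4] V. Shvetsov and D. Helbing, Phys. Rev. E **59**, 6328 (1999).

[5] R. Borsche, A. Klar and M. Zanella, arXiv:2012.11453.

[6] R. Borsche and A. Klar, arXiv:1710.06262 and arXiv:2305.19433.

[7] C. Mezquita-Nieto, P. Goatin and A. Klar, arXiv:2608.27159.

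[8] Y.-P. Choi and S.-B. Yun, SIAM J. Math. Anal. **53**, 2631 (2021).

[9] I. Prigogine and R. Herman, *Kinetic Theory of Vehicular Traffic* (Elsevier, New York, 1971).

[10] S. N. Kruzhkov, Math. USSR Sb. **10**, 217 (1970); N. N. Kuznetsov, USSR Comput. Math. Math. Phys. **16**(6), 105 (1976).

[11] R. Natalini, J. Differential Equations **148**, 292 (1998).

[12] H. Holden and N. H. Risebro, arXiv:1812.01361.

[13] G. Amir, C. Bahadoran, O. Busani and E. Saada, arXiv:2501.19355.

[14] D. Helbing, Phys. Rev. E **53**, 2366 (1996).

[15] P. Nelson and A. Sopasakis, Transp. Res. B **32**, 589 (1998).

[16] J. K. Percus, Phys. Fluids **12**, 1560 (1969); C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983).

[17] S. L. Paveri-Fontana, Transp. Res. **9**, 225 (1975).

[18] B. L. Rozhdestvenskii and A. D. Sidorenko, USSR Comput. Math. Math. Phys. **7**(5), 282 (1967).

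[19] P. Nelson and A. Sopasakis, in *Transportation and Traffic Theory*, edited by A. Ceder (Pergamon, 1999).

[20] H. M. Mott-Smith, Phys. Rev. **82**, 885 (1951); Th. W. Ruijgrok and T. T. Wu, Physica A **113**, 401 (1982).
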